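\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\bBun}{\overline{\Bun}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sM}{\mathsf{M}}
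\newcommand{\pD}{{}^{\mathrm{p}}\!D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\disj}{\mathrm{disj}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Drinfeld's compactifications in all characteristics]{Intersection cohomology of Drinfeld's compactifications in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula for the stalks of the intersection cohomology complexes of Drinfeld's compactifications and Zastava schemes, which Achar, Dhillon and Riche established for coefficients of good characteristic. The proof rests on a Bott--Samelson decomposition of the open Zastava scheme. It applies in bad characteristic as well, and over the integers.
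\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singularities of Drinfeld's compactifications}

Consider a connected reductive group $G$ over an algebraically closed field $\F$, a Borel subgroup $B$, and a smooth projective curve $C$. We assume that the derived subgroup of $G$ is simply connected. Drinfeld's stack $\bBun_B$ enlarges the stack of $B$-torsors on $C$ by letting a $B$-reduction of a $G$-torsor degenerate at finitely many points. Each of these points carries a nonzero sum of positive coroots, and the unordered list $\Gamma=[\nu_1,\dots,\nu_r]$ of these coweights singles out a stratum. The Zastava schemes, which are local models for $\bBun_B$, are stratified in the same way.

We prove the following statement (Theorem~\ref{thm:main}). For any field of coefficients $\bk$, the intersection cohomology complex of either space has locally constant cohomology sheaves along the stratum labelled by $\Gamma$, and their ranks are the coefficients of
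\[
\prod_{i=1}^r q^{-1}\,\cP(\nu_i,q^2),
\]
where $\cP$ is Lusztig's $q$-analogue of Kostant's partition function.

In characteristic $0$ this is due to \cite{ffkm} for $C=\bbP^1$ and to \cite{bfgm} in general. Achar, Dhillon and Riche extended it to all good characteristics \cite[Theorem~5.6 and Corollary~5.11]{adr}, and left the case of bad characteristic open. The argument below does not see the characteristic, so it settles that case too. It also works over a principal ideal domain, with no prime inverted.

\subsection{Galleries}
\label{ss:method}

The Zastava scheme $Z^\mu$ maps to a space $C^\mu$ of coloured divisors, and this map has a section $\fs$. Standard arguments reduce the problem to the study of $\IC_{Z^\mu}$ along $\fs$, which we carry out in two steps.

A point of the smooth open part ${}_0Z^\mu$ is a $G$-torsor with two generically opposite flags. A reduced word for the longest element of the Weyl group joins these flags by a unique gallery, in which consecutive flags meet along divisors $D_1,\dots,D_N$. The degrees of these divisors form a Kostant partition $\bn=(n_k)$ of $\mu$. The first step is to show that the locus where $\bn$ is fixed is smooth over $\prod_k C^{(n_k)}$, with connected fibres. This takes only the Riemann--Roch theorem, applied to one $\bbP^1$-bundle at a time. It follows that the top direct image $\cU^\mu$ of the constant sheaf under ${}_0Z^\mu\to C^\mu$ is filtered, locally on $C^\mu$, by the direct images of the constant sheaves on the varieties $\prod_k C^{(n_k)}$.

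The second step is a short induction showing that $\fs^!\IC_{Z^\mu}=\cU^\mu$. After dualizing, each Kostant partition contributes one dimension to the stalk, in degree $-2\sum_k n_k$. These degrees are even, so nothing cancels. This gives the formula and the constructibility at the same time.

\subsection{Relation with earlier work}

The proofs in \cite{ffkm,bfgm} use the theory of weights, and \cite{bfgm} also uses the geometric Satake equivalence. Another approach in characteristic $0$ goes through semiinfinite sheaves over the Ran space \cite{ga2}. The proof in \cite{adr} compares the intersection cohomology complex with Gaitsgory's semiinfinite sheaf \cite{ga}. The costalks of that sheaf are computed in \cite{adr-si} from the Mirkovi\'c--Vilonen conjecture, which is a theorem in good characteristic \cite{ar,mr} and fails in bad characteristic \cite{juteau}. None of these tools is used here. From the literature on Zastava schemes we take only the basic geometry recalled in Section~\ref{sec:zastava}.

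Several of the ideas have precedents. The use of factorization and of a contracting $\Gm$-action comes from \cite{fm,ffkm,bfgm}. The second step above is a version, over all of $C^\mu$, of a statement about the central fibre found in \cite{ga} and in \cite[Proposition~5.15]{adr}, and it shares a dimension count with the latter. In characteristic $0$, Braverman and Gaitsgory \cite{bg2} describe $\cU^\mu$ through the enveloping algebra of the Langlands dual nilpotent Lie algebra; our filtration plays the role of a Poincar\'e--Birkhoff--Witt basis. On a single fibre, our decomposition is the decomposition by Lusztig data of an intersection of semiinfinite orbits, due to Kamnitzer \cite{kam} (see also \cite{baugau,mcn}). It mirrors the reduction to rank one in the Gindikin--Karpelevich formula, whose link with Zastava schemes is explained in \cite{bfk}. What we add is that this decomposition can be made in families over $C^\mu$, with smooth pieces, and that this suffices to compute the stalks.

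\subsection{Contents}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:zastava} recalls known facts about $\bBun_B$ and Zastava schemes. The two steps of \S\ref{ss:method} occupy Sections~\ref{sec:galleries} and~\ref{sec:stalks}. Appendix~\ref{sec:PID} treats principal ideal domains.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Roots and Kostant partitions}

Fix a maximal torus $T\subset B$. Let $B^-$ be the opposite Borel subgroup and $U^-$ its unipotent radical. The roots of $B$ are positive, the simple roots are denoted $\alpha_i$, and $\rho$ is half the sum of the positive roots. For coweights we write $\nu\preceq\mu$ if $\mu-\nu$ is a sum of positive coroots, and we set $|\mu|=\la\rho,\mu\ra$.

Fix a reduced expression $w_\circ=s_{i_1}\cdots s_{i_N}$ of the longest element of the Weyl group. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}(\alpha_{i_k})$, so that $\beta_1,\dots,\beta_N$ are the positive roots. Since $\sum_{k>j}\beta_k=\rho+w_j\rho$ and $w_j^{-1}\beta_j^\vee=-\alpha_{i_j}^\vee$, we have
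\begin{equation}
\label{eqn:height}
1+\sum_{k>j}\la\beta_k,\beta_j^\vee\ra=|\beta_j^\vee|.
\end{equation}
For $\mu\succeq0$ we set
\[
\KP(\mu)=\Bigl\{\bn\in\Z_{\geq0}^N \Bigm| \sum_k n_k\beta_k^\vee=\mu\Bigr\},\quad
\|\bn\|=\sum_k n_k,\quad
\cP(\mu,q)=\sum_{\bn\in\KP(\mu)}q^{\|\bn\|}.
\]

\subsection{Coloured divisors}

Except in Theorem~\ref{thm:main}, the curve $C$ is projective. Its genus is denoted $g$. For $\mu=\sum_i m_i\alpha_i^\vee\succeq0$, the variety $C^\mu=\prod_i C^{(m_i)}$ parametrizes the sums $E=\sum_j\mu_j\cdot x_j$, where the $x_j\in C$ are distinct, $\mu_j\succ0$ and $\sum_j\mu_j=\mu$. Pairing $E$ with a weight $\xi$ gives an ordinary divisor $\la\xi,E\ra$. The \emph{type} of $E$ is the unordered list of the $\mu_j$. The divisors of type $\Gamma$ form a smooth locally closed subvariety $C^\mu_\Gamma$. For $\mu\neq0$, we write $\Delta^\mu$ for the closed curve $C^\mu_{[\mu]}$.

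The sum map $C^{\mu_1}\times C^{\mu_2}\to C^{\mu_1+\mu_2}$ is finite, and it is \'etale on the open subset $(C^{\mu_1}\times C^{\mu_2})_\disj$ of pairs with disjoint supports. For $\bn\in\KP(\mu)$ we also have a finite map
\[
a_\bn\colon C^\bn:=\prod_k C^{(n_k)}\longrightarrow C^\mu,\qquad (D_k)\longmapsto\sum_k\beta_k^\vee\cdot D_k.
\]
Its source is smooth of dimension $\|\bn\|$, and each geometric point of $\Delta^\mu$ has exactly one preimage.

\subsection{Torsors and flags}

We write $\cF_\xi$ for the line bundle attached to a $T$-torsor $\cF$ and a weight $\xi$. For $\xi$ dominant, $\cE_{\sM(\xi)}$ is the vector bundle attached to a $G$-torsor $\cE$ and the Weyl module $\sM(\xi)$.

A \emph{flag} of $\cE$ is a section $\sigma$ of $\cE/B^-$, that is, a $B^-$-reduction. It induces a $T$-torsor, and hence line bundles $\cL_\sigma(\xi)$. For $\xi$ dominant, $\cL_\sigma(\xi)$ is a quotient of $\cE_{\sM(\xi)}$. We also view $B$-reductions as flags, using $B=w_\circ B^-w_\circ^{-1}$. An ordered pair of opposite flags reduces $\cE$ to $T$, and so defines a flag $wB^-$ for each element $w$ of the Weyl group. The given flags correspond to $w=1$ and $w=w_\circ$.

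\subsection{Sheaves}
\label{ss:sheaves}

The settings are those of \cite{adr}. Either $\F=\C$, we use the analytic topology, and $\bk$ is any field; or we use \'etale sheaves, and $\bk$ is a finite extension or an algebraic closure of $\F_\ell$ or $\Q_\ell$, with $\ell$ invertible in $\F$. Functors are derived, Tate twists are ignored, and $\bbD$ is Verdier duality. The symbols $D^{\leq n}$, $D^{\geq n}$ refer to the ordinary t-structure, and $\pD^{\leq n}$, $\pD^{\geq n}$ to the perverse one.

Each space $X$ below has a distinguished smooth open part ${}_0X$. The complex $\IC_X$ is the unique extension of $\bk[\dim {}_0X]$ such that, if $i$ is the embedding of the complement,
\begin{equation}
\label{eqn:IC}
i^*\IC_X\in\pD^{\leq-1}\qquad\text{and}\qquad i^!\IC_X\in\pD^{\geq1}.
\end{equation}
It is self-dual, and compatible with external products and (up to shift) with smooth pullback.

Suppose the fibres of a morphism $f$ have dimension at most $d$. Then $f_!$ sends $D^{\leq m}$ to $D^{\leq m+2d}$, and each stalk of $\cH^{2d}(f_!\bk)$ is free on the set of $d$-dimensional irreducible components of the fibre. If $f$ is smooth with nonempty connected geometric fibres of dimension $d$, the trace map $\cH^{2d}(f_!\bk)\to\bk$ is an isomorphism.

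\section{Drinfeld's compactification and Zastava schemes}
\label{sec:zastava}

\subsection{Drinfeld's compactification}

An $S$-point of $\bBun_B$ consists of a $G$-torsor $\cE$ and a $T$-torsor $\cF'$ on $C\times S$, with maps $\kappa_\xi\colon\cF'_\xi\to\cE_{\sM(\xi)}$ for $\xi$ dominant that satisfy the Pl\"ucker relations and are injective on each geometric fibre over $S$. We recall from \cite[\S1.2]{bg} that this is an algebraic stack locally of finite type. Each geometric point has a \emph{defect} $D\in C^\nu$, for some $\nu\succeq0$, such that the zero divisor of $\kappa_\xi$ is $\la\xi,D\ra$. Dividing by these zeros gives a $B$-reduction of $\cE$, called the \emph{saturation}. The points with defect in $C^\nu$ form a locally closed substack ${}_\nu\bBun_B\cong C^\nu\times\Bun_B$. Those with defect of type $\Gamma$ form the smooth stratum ${}_\Gamma\bBun_B\cong C^\nu_\Gamma\times\Bun_B$.

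\subsection{Zastava schemes}
\label{ss:zastava}

Take a point of $\bBun_B\times_{\Bun_G}\Bun_{B^-}$, and let $\cF$ be the $T$-torsor induced by the $B^-$-reduction. Consider the compositions
\[
\cF'_\xi\xrightarrow{\kappa_\xi}\cE_{\sM(\xi)}\twoheadrightarrow\cF_\xi.
\]
The Zastava stack $\cZ^\mu$ is the open substack where, on each fibre and for each $\xi$, this map is nonzero and has $\la\xi,\mu\ra$ zeros. Its zero divisor is then $\la\xi,E\ra$ for a unique point $E$ of $C^\mu$. Away from $E$ we have two opposite flags, so there all the data are induced from $\cF$.

Recording $E$ and $\cF$ gives a morphism $\cZ^\mu\to C^\mu\times\Bun_T$. Let $Z^\mu_\cF$ be the fibre of $\cZ^\mu$ over $\cF\in\Bun_T(\F)$, and let $\pi$ be its map to $C^\mu$. The \emph{Zastava scheme} $Z^\mu$ is the fibre over the trivial torsor. The defect defines locally closed subschemes ${}_\nu Z^\mu$ and ${}_\Gamma Z^\mu$. We use the following facts from \cite{bfgm}.

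\begin{enumerate}
\item[(Z1)] This definition agrees with the one by trivializations, and $Z^\mu$ is a separated scheme of finite type. Its open part ${}_0Z^\mu$ is smooth of pure dimension $2|\mu|$. (See Proposition~3.2, Corollary~3.8 and \S5.10.)
\item[(Z2)] The subscheme ${}_\nu Z^\mu$ is empty unless $\nu\preceq\mu$. In that case it is isomorphic to $C^\nu\times{}_0Z^{\mu-\nu}$, with $\pi(D,z)=D+\pi(z)$. For $\nu=\mu$ it is the image of a section $\fs$ of $\pi$. (See Lemma~3.4 and \S3.5.)
\item[(Z3)] The pullbacks of $Z^{\mu_1+\mu_2}$ and $Z^{\mu_1}\times Z^{\mu_2}$ to $(C^{\mu_1}\times C^{\mu_2})_\disj$ are isomorphic, and defects add under this isomorphism. (See Proposition~2.4.)
\item[(Z4)] There is an action of $\Gm$ on $Z^\mu$ over $C^\mu$, preserving ${}_0Z^\mu$, which extends to an action of the monoid $\bbA^1$ with $0$ acting by $\fs\circ\pi$. (See Proposition~5.2 and its proof.)
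\end{enumerate}

In the situation of (Z4), the contraction principle says that $\fs^!\cong\pi_!$ on $\Gm$-equivariant complexes. It is a special case of Braden's theorem, and holds for all the coefficients we consider \cite{braden,richarz}. In particular
\begin{equation}
\label{eqn:contraction}
\fs^!\IC_{Z^\mu}\cong\pi_!\IC_{Z^\mu}.
\end{equation}

For a smooth curve that is not projective, the Zastava scheme is the open subscheme of the Zastava scheme of its compactification where $E$ avoids the added points.

\subsection{Local models}

The next two lemmas go back to \cite{bfgm} and its erratum; see also \cite[Proposition~4.8 and Lemma~5.5]{adr}. We include proofs.

\begin{lem}
\label{lem:triviality}
Let $S$ be a scheme of finite type with a morphism to $\Bun_T$. Zariski-locally on $C^\mu\times S$, there is an isomorphism $\cZ^\mu\times_{\Bun_T}S\cong Z^\mu\times S$ over $C^\mu\times S$ that preserves defects.
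\end{lem}

\begin{proof}
Let $(E_0,t_0)$ be a closed point of $C^\mu\times S$. Line bundles on a semilocal scheme are trivial, so the given $T$-torsor is trivial on an open subset $O\subset C\times S$ containing $\supp(E_0)\times\{t_0\}$. The pairs $(E,t)$ with $\supp(E)\times\{t\}\subset O$ form an open neighbourhood of $(E_0,t_0)$. Over it, a point of either side is obtained by gluing its restriction to $O$ to the data induced from the $T$-torsor on the complement of $E$. The trivialization identifies the possible restrictions to $O$ on the two sides.
\end{proof}

Let each of $X$, $X'$ be $\bBun_B$ or a Zastava scheme. We call $\F$-points $x\in X$ and $x'\in X'$ \emph{equivalent} if they are the images of one point of a scheme $Y$ under smooth morphisms $X\leftarrow Y\to X'$, such that the two images of every point of $Y$ have the same defect. Fibre products show that this is an equivalence relation. In such a diagram the strata of $X$ and $X'$ have the same preimages, and $\IC_X$ and $\IC_{X'}$ have the same pullback up to shift.

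\begin{lem}
\label{lem:model}
Every $\F$-point of $\bBun_B$ or of $Z^\mu$ with defect $D\in C^\nu$ is equivalent to the point $\fs(D)$ of $Z^\nu$.
\end{lem}

\begin{proof}
Let $\Bun_T^{\mathrm r}\subset\Bun_T$ be the open substack where $H^1(C,\cF_\beta)=0$ for all positive roots $\beta$. Over it, $\Bun_{B^-}\to\Bun_G$ is smooth \cite[Lemma~3.7]{bfgm}, hence so is $\cZ^\mu\to\bBun_B$. Apply Lemma~\ref{lem:triviality} to smooth charts $S$ of $\Bun_T^{\mathrm r}$. We obtain smooth morphisms $\bBun_B\leftarrow Y\to Z^\mu$ that respect defects, with $Y$ open in $Z^\mu\times S$, and these cover $Z^\mu$. So it suffices to treat a point $x=(\cE,\cF',\kappa)$ of $\bBun_B$.

Choose a nonempty finite set $\Sigma\supset\supp(D)$. We claim that $\cE$ has a flag $\sigma$ whose $T$-torsor lies in $\Bun_T^{\mathrm r}$, and which is opposite to the saturation of $x$ at each point of $\Sigma$. We argue as in \cite{ds}. Since $\cE$ has a $B$-reduction, it can be trivialized on a neighbourhood of $\Sigma$. Any flag $f\colon C\to G/B^-$ of the trivial torsor then extends from this neighbourhood to a flag $\sigma$ of $\cE$. For each $\xi$, the difference $\deg\cL_\sigma(\xi)-\deg\cL_f(\xi)$ is bounded independently of $f$. Indeed we may take $\xi$ dominant, and then the trivialization of $\cE_{\sM(\xi)}$ and its inverse have poles of fixed finite order.

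Now a general orbit of the cocharacter $2\rho^\vee$ extends to a map $\bbP^1\to G/B^-$ on which the line bundle of each simple root has degree $4$. Composing with a map $C\to\bbP^1$ of large degree gives an $f$ for which the $T$-torsor of $\sigma$ lies in $\Bun_T^{\mathrm r}$. Translating $f$ by a general element of $G$ achieves opposition at $\Sigma$. This proves the claim.

The pair $(x,\sigma)$ is a point of some $\cZ^\mu$, lying over a divisor $D+E'$ with $E'$ disjoint from $D$. By the first paragraph, $x$ is equivalent to a point $z\in Z^\mu$ with defect $D$ and $\pi(z)=D+E'$. By (Z2) and (Z3), $z$ corresponds to a pair $(\fs(D),z')\in Z^\nu\times{}_0Z^{\mu-\nu}$. The second factor is smooth, so $z$ is equivalent to $\fs(D)$.
\end{proof}

\section{Galleries}
\label{sec:galleries}

\subsection{Sections of a \texorpdfstring{$\bbP^1$}{P1}-bundle}

\begin{lem}
\label{lem:rank-one}
Let $S$ be a scheme of finite type, let $\bbP\to C\times S$ be a $\bbP^1$-bundle, and let $\sigma$ be a section with conormal bundle $\cA$. Let $D\subset C\times S$ be a relative effective divisor.
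\begin{enumerate}
\item\label{it:smooth}
Suppose that $\cA$ has degree at least $2g-1$ on each fibre. The sections $\sigma'$ of $\bbP$ whose scheme-theoretic intersection with $\sigma$ is $D$ are parametrized by an open subscheme, dense in each fibre, of an affine bundle over $S$ of rank $\chi(\cA(D))$.
\item\label{it:extend}
Let $\sigma'$ be a section of $\bbP\smallsetminus\sigma$ over the complement of $D$. For a geometric point $t$ of $S$, extend $\sigma'_t$ to the whole curve and let $n(t)$ be its intersection number with $\sigma_t$. The function $n$ is lower semicontinuous. If $S'$ is a level set of $n$ with its reduced structure, then $\sigma'$ extends to $C\times S'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\bbP$ as the bundle of lines in an extension $0\to\cA\to\cV\to\cO\to0$, with $\sigma$ given by the line $\cA$.

\eqref{it:smooth} A section meeting $\sigma$ in $D$ is the same as a nowhere vanishing map $\cO(-D)\to\cV$ lifting the inclusion $\cO(-D)\subset\cO$. As $H^1(\cA(D))$ vanishes on the fibres, all lifts form a torsor under the vector bundle on $S$ with fibres $H^0(\cA(D))$. A lift can vanish only on $D$, where it restricts to a section of $\cA(D)_{|D}$. Nonvanishing is therefore an open condition. It can be met in each fibre, because $H^1(\cA)=0$ implies that $H^0(\cA(D))\to H^0(\cA(D)_{|D})$ is surjective.

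\eqref{it:extend} The section $\sigma'$ splits $\cV\to\cO$ away from $D$. For $m$ large, this splitting extends to a lift $\phi\colon\cO(-mD)\to\cV$. The zero scheme $R$ of $\phi$ lies in $mD$, so it is finite over $S$. The length of $R_t$ is $m\deg D-n(t)$, and it is upper semicontinuous in $t$. Over $S'$ this length is locally constant, so $R$ is flat there, hence a relative effective divisor. Thus $\phi$ extends over $C\times S'$ to a line subbundle $\cO(R-mD)\subset\cV$, which is the required section.
\end{proof}

\subsection{Definition of galleries}

Let $P_i\supset B^-$ be the minimal parabolic subgroup attached to $\alpha_i$. A \emph{gallery} over a scheme $S$ is a $G$-torsor $\cE$ on $C\times S$ with flags $\sigma_0,\dots,\sigma_N$ such that, for each $k$, the flags $\sigma_{k-1}$ and $\sigma_k$ have the same image in $\cE/P_{i_k}$ and are distinct on each geometric fibre over $S$. They are then two sections of a $\bbP^1$-bundle $\bbP_k\to C\times S$ that depends only on $\sigma_{k-1}$, and they meet along a relative effective divisor $D_k$. The \emph{type} of the gallery is $(\deg D_1,\dots,\deg D_N)$.

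Our word is reduced, so its Bott--Samelson map is an isomorphism over the open Bruhat cell. Hence, away from the $D_k$, the flags $\sigma_0$ and $\sigma_N$ are opposite, and $\sigma_k$ is the flag $w_kB^-$ that they define.

Away from $D_k$, the pair $(\sigma_{k-1},\sigma_k)$ is locally isomorphic to $(B^-,s_{i_k}B^-)$. This identifies $\cL_{\sigma_k}(\xi)$ with $\cL_{\sigma_{k-1}}(s_{i_k}\xi)$ there, and the identification extends to
\[
\cL_{\sigma_k}(\xi)\cong\cL_{\sigma_{k-1}}(s_{i_k}\xi)\bigl(\la\xi,\alpha_{i_k}^\vee\ra D_k\bigr).
\]
To see this, pass to the universal case $G/B^-\times_{G/P_{i_k}}G/B^-$. There $D_k$ is the diagonal, and its multiplicity is found by comparing degrees on a fibre of the first projection.

Let $\cF$ be the $T$-torsor of $\sigma_0$. Since $\la\xi,\alpha_{i_k}^\vee\ra=-\la w_k\xi,\beta_k^\vee\ra$, induction on $k$ gives
\begin{equation}
\label{eqn:line-bundles}
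\cL_{\sigma_k}(\xi)\cong\cF_{w_k\xi}\Bigl(-\sum_{j\leq k}\la w_k\xi,\beta_j^\vee\ra D_j\Bigr),
\end{equation}
extending the identification given by the $T$-reduction away from the $D_j$.

We draw two consequences. First, take $k=N$ and view $\sigma_N$ as a $B$-reduction. For a gallery of type $\bn$, we find that $(\cE,\sigma_0,\sigma_N)$ is a Zastava point without defect, lying over
\begin{equation}
\label{eqn:E}
E=\sum_k\beta_k^\vee\cdot D_k=a_\bn(D_1,\dots,D_N).
\end{equation}
Second, the conormal bundle of $\sigma_{k-1}$ in $\bbP_k$ is
\begin{equation}
\label{eqn:conormal}
\cA_k=\cL_{\sigma_{k-1}}(-\alpha_{i_k})\cong\cF_{-\beta_k}\Bigl(\sum_{j<k}\la\beta_k,\beta_j^\vee\ra D_j\Bigr).
\end{equation}
The latter formula involves only the flags $\sigma_0,\dots,\sigma_{k-1}$.

\subsection{Decomposition of the open Zastava scheme}

\begin{prop}
\label{prop:galleries}
Let $\mu\succeq0$, and let $\cF$ be a $T$-torsor on $C$ such that $\deg\cF_{-\beta}$ is sufficiently large for every positive root $\beta$. Then ${}_0Z^\mu_\cF$ is the disjoint union of locally closed subschemes $Z_\bn$, $\bn\in\KP(\mu)$, with the following properties.
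\begin{enumerate}
\item For the lexicographic order, each union $\bigcup_{\bn'\geq\bn}Z_{\bn'}$ is open.
\item On $Z_\bn$ we have $\pi=a_\bn\circ p_\bn$, where $p_\bn\colon Z_\bn\to C^\bn$ is smooth with nonempty connected geometric fibres of dimension $|\mu|$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\bn\in\KP(\mu)$, let $Y_\bn$ be the stack of galleries of type $\bn$ in which the $T$-torsor of $\sigma_0$ is identified with $\cF$. It maps to $C^\bn$ by $(D_1,\dots,D_N)$. We first show that this map has the properties in (2).

The pair $(\cE,\sigma_0)$ is a torsor for the twist $U^-_\cF$ of $U^-$ by $\cF$. This group scheme is filtered with quotients the line bundles $\cF_{-\beta_k}$, whose $H^1$ vanishes. So the stack of such pairs is the classifying stack of $\Gamma(C,U^-_\cF)$, a smooth connected group of dimension $\sum_k\chi(\cF_{-\beta_k})$.

We obtain $Y_\bn$ from the product of this stack with $C^\bn$ by choosing $\sigma_1,\dots,\sigma_N$ in turn, with $\sigma_k$ meeting $\sigma_{k-1}$ in the prescribed divisor $D_k$. By \eqref{eqn:conormal} and the choice of $\cF$, Lemma~\ref{lem:rank-one}\eqref{it:smooth} applies at every step. Hence $Y_\bn\to C^\bn$ is smooth with nonempty irreducible geometric fibres. By Riemann--Roch and \eqref{eqn:height}, their dimension is
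\[
\sum_k\bigl(\chi(\cA_k(D_k))-\chi(\cF_{-\beta_k})\bigr)
=\sum_k\Bigl(n_k+\sum_{j<k}\la\beta_k,\beta_j^\vee\ra n_j\Bigr)
=\sum_j n_j|\beta_j^\vee|=|\mu|.
\]

Next we define the pieces $Z_\bn$. On $C\times{}_0Z^\mu_\cF$ we have the universal torsor $\cE$ with its flags $\sigma_0$ and $\sigma_N$. Away from the universal divisor $E$ we also have the flags $\sigma_k=w_kB^-$. Lemma~\ref{lem:rank-one}\eqref{it:extend} cuts ${}_0Z^\mu_\cF$ into the level sets of a lower semicontinuous function $n_1$, over each of which $\sigma_1$ extends. It then cuts each of these into the level sets of a function $n_2$, over which $\sigma_2$ extends, and so on.

After $N$ steps we have reduced locally closed subschemes $Z_\bn$ satisfying (1), each carrying a gallery of type $\bn$. By \eqref{eqn:E}, only types $\bn\in\KP(\mu)$ occur. This gallery defines a morphism $Z_\bn\to Y_\bn$. Conversely, forgetting the intermediate flags gives a morphism $Y_\bn\to{}_0Z^\mu_\cF$, which factors through $Z_\bn$ because $Y_\bn$ is reduced. The intermediate flags of a gallery are determined by their restrictions to the schematically dense complement of $E$, so the two morphisms are mutually inverse. Finally, \eqref{eqn:E} gives $\pi=a_\bn\circ p_\bn$.
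\end{proof}

\begin{rmk}
For $G=\mathrm{SL}_3$, $C=\bbA^1$ and $\mu=\alpha_1^\vee+\alpha_2^\vee$, the scheme $Z^\mu$ is the hypersurface $y_1y_2=(x_1-x_2)y$, with $\pi=(x_1,x_2)$ and ${}_0Z^\mu=\{y\neq0\}$. The two pieces are $\{y_1\neq0\}$, which is smooth over $\bbA^2$, and $\{y_1=0\}$, which is smooth over the diagonal.
\end{rmk}

\subsection{The top direct image}

Let $\pi_0\colon{}_0Z^\mu\to C^\mu$ be the restriction of $\pi$, and set
\[
\cU^\mu=\cH^{2|\mu|}\bigl((\pi_0)_!\bk\bigr).
\]

\begin{cor}
\label{cor:filtration}
The fibres of $\pi_0$ have dimension $|\mu|$. Zariski-locally on $C^\mu$, the sheaf $\cU^\mu$ has a filtration whose subquotients are the sheaves $(a_\bn)_*\bk$, $\bn\in\KP(\mu)$, each occurring once.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:triviality} we may replace $Z^\mu$ by $Z^\mu_\cF$, with $\cF$ as in Proposition~\ref{prop:galleries}. The maps $a_\bn$ are finite, and one of them is the identity of $C^\mu$. This gives the first claim.

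Consider the filtration by open subschemes in that proposition. A $|\mu|$-dimensional component of a fibre either meets a given open subscheme or lies in its complement. By \S\ref{ss:sheaves}, each step of the filtration therefore gives a short exact sequence of direct images in degree $2|\mu|$. The piece $Z_\bn$ contributes $(a_\bn)_*\cH^{2|\mu|}((p_\bn)_!\bk)$, which the trace map identifies with $(a_\bn)_*\bk$.
\end{proof}

For $\mu\neq0$, each $C^\bn$ is smooth of dimension $\|\bn\|\geq1$. We deduce the following two properties.
\begin{enumerate}
\item[(U1)] The sheaf $\cU^\mu$ has no nonzero subsheaf with finite support.
\item[(U2)] Locally, $\bbD\,\cU^\mu$ is an iterated extension of the complexes $(a_\bn)_*\bk[2\|\bn\|]$, $\bn\in\KP(\mu)$. In particular it lies in $D^{\leq-2}$.
\end{enumerate}

\section{Constructibility and stalks}
\label{sec:stalks}

\subsection{Restriction to the section}

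\begin{prop}
\label{prop:section}
For every $\mu\succeq0$ we have $\fs^!\IC_{Z^\mu}\cong\cU^\mu$, and hence $\fs^*\IC_{Z^\mu}\cong\bbD\,\cU^\mu$.
\end{prop}

\begin{proof}
We use induction on $|\mu|$. The case $\mu=0$ is trivial, so let $\mu\neq0$ and put $\cK=\fs^!\IC_{Z^\mu}$.

We first show that $\cK\in D^{\geq0}$. Let $i$ be the embedding of $\Delta^\mu$ in $C^\mu$, and $j$ that of its complement. The complement is covered by the \'etale maps from $(C^{\mu_1}\times C^{\mu_2})_\disj$, where $\mu=\mu_1+\mu_2$ and $\mu_1,\mu_2\succ0$. By (Z3) and induction, $\cK$ pulls back to $\cU^{\mu_1}\boxtimes\cU^{\mu_2}$. So $j^*\cK$ is a sheaf in degree $0$. By \eqref{eqn:IC}, $i^!\cK$ lies in $\pD^{\geq1}$, which on a curve is contained in $D^{\geq0}$. The triangle $i_*i^!\cK\to\cK\to j_*j^*\cK\to$ gives the claim.

Next, \eqref{eqn:contraction} gives a distinguished triangle
\[
(\pi_0)_!\bk[2|\mu|]\longrightarrow\cK\longrightarrow\cQ\longrightarrow,
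\]
where $\cQ$ is an iterated extension of the complexes
\[
\cQ_\nu=(\pi_{|{}_\nu Z^\mu})_!\bigl((\IC_{Z^\mu})_{|{}_\nu Z^\mu}\bigr),\qquad 0\prec\nu\preceq\mu.
\]
By Corollary~\ref{cor:filtration}, the first term of the triangle lies in $D^{\leq0}$, and its $\cH^0$ is $\cU^\mu$.

Suppose $0\prec\nu\prec\mu$. By Lemma~\ref{lem:model}, each stalk of $\IC_{Z^\mu}$ on ${}_\nu Z^\mu$ is a stalk of $\fs^*\IC_{Z^\nu}[2|\mu-\nu|]$. By induction and (U2), it lies in degrees $\leq-2|\mu-\nu|-2$. By (Z2) and Corollary~\ref{cor:filtration}, the fibres of $\pi$ on ${}_\nu Z^\mu$ have dimension at most $|\mu-\nu|$. Hence $\cQ_\nu\in D^{\leq-2}$.

The remaining term $\cQ_\mu=\fs^*\IC_{Z^\mu}$ lies in $\pD^{\leq-1}$ by \eqref{eqn:IC}. So it lies in $D^{\leq-1}$, and its $\cH^{-1}$ has finite support. The same is then true of $\cQ$.

It follows that $\cK$ is concentrated in degree $0$, and that there is an exact sequence
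\[
\cH^{-1}(\cQ)\longrightarrow\cU^\mu\longrightarrow\cK\longrightarrow0.
\]
The first map is zero by (U1), so $\cK\cong\cU^\mu$. The second isomorphism follows by duality.
\end{proof}

\subsection{Main result}

\begin{thm}
\label{thm:main}
Let $\bk$ be a field as in \S\ref{ss:sheaves}, of any characteristic. Let $X$ be either a connected component of $\bBun_B$ for a smooth projective curve, or a Zastava scheme $Z^\mu$ for any smooth curve. Let $i\colon{}_\Gamma X\to X$ be the embedding of the stratum of type $\Gamma=[\nu_1,\dots,\nu_r]$, and let $d$ be the dimension of this stratum. Then the cohomology sheaves of $i^*\IC_X$ and $i^!\IC_X$ are locally constant, and
\[
\sum_{n}\rank\cH^{-d-n}(i^*\IC_X)\,q^n
=\sum_{n}\rank\cH^{-d+n}(i^!\IC_X)\,q^n
=\prod_{k=1}^r q^{-1}\,\cP(\nu_k,q^2).
\]
\end{thm}

\begin{proof}
Replacing the curve by its compactification, we may assume that it is projective. By duality it suffices to treat $i^*\IC_X$. The case $r=0$ is clear.

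The assertion can be checked after smooth pullback, since the shift in $\IC$ matches the change in $d$. By Lemma~\ref{lem:model} we may therefore assume that $X=Z^\nu$ with $\nu=\sum_k\nu_k$. Then ${}_\Gamma X=\fs(C^\nu_\Gamma)$.

Under the \'etale map $(\prod_kC^{\nu_k})_\disj\to C^\nu$, the preimage of $C^\nu_\Gamma$ is $(\prod_k\Delta^{\nu_k})_\disj$, and it surjects onto $C^\nu_\Gamma$. By (Z3), $\fs^*\IC_{Z^\nu}$ pulls back to the external product of the $\fs^*\IC_{Z^{\nu_k}}$. So we may assume that $r=1$. The stratum is then $\Delta^\nu$, and $d=1$.

Each $a_\bn$ is finite and bijective over $\Delta^\nu$, so $(a_\bn)_*\bk$ restricts to the constant sheaf there. By Proposition~\ref{prop:section} and (U2), $i^*\IC_X$ is locally an iterated extension of the complexes $\bk[2\|\bn\|]$, $\bn\in\KP(\nu)$. They all lie in even degrees, so all connecting maps between cohomology sheaves vanish. Thus $i^*\IC_X$ has no cohomology in odd degrees, and $\cH^{-2m}(i^*\IC_X)$ is locally constant of rank $\#\{\bn\in\KP(\nu)\mid\|\bn\|=m\}$. The generating series is $\sum_\bn q^{2\|\bn\|-1}=q^{-1}\cP(\nu,q^2)$.
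\end{proof}

\begin{rmk}
The theorem shows that the stalks and costalks of $\IC_X$ lie in degrees of the same parity as $\dim X$. So the parity vanishing of \cite[Corollary~5.13]{adr} holds in every characteristic.
\end{rmk}

\appendix

\section{Coefficients in a principal ideal domain}
\label{sec:PID}

Now let $\bk$ be any principal ideal domain in the analytic setting, or the ring of integers of a finite extension of $\Q_\ell$ in the \'etale setting. Define $\IC_X$ by \eqref{eqn:IC}, using the usual middle perversity.

\begin{prop}
Theorem~\ref{thm:main} holds for these coefficients. Moreover $\IC_X$ is self-dual, and the cohomology sheaves in that theorem have free stalks.
\end{prop}

\begin{proof}
Sections~\ref{sec:zastava} and~\ref{sec:galleries} apply without change, and $\cU^\mu$ has free stalks. In Section~\ref{sec:stalks} we needed a field only to know that $\IC$ is self-dual and compatible with external products.

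Over $\bk$, duality still sends $\pD^{\leq-1}$ into $\pD^{\geq1}$. So a self-dual extension of the shifted constant sheaf is the $\IC$ complex as soon as it satisfies the first condition in \eqref{eqn:IC}. It follows that an external product of self-dual $\IC$ complexes is again an $\IC$ complex.

We add the self-duality of $\IC_{Z^\mu}$ to the induction in Proposition~\ref{prop:section}. The proof that $\fs^!\IC_{Z^\mu}\cong\cU^\mu$ uses self-duality only for smaller coweights, so it remains valid. The complex $\bbD\,\IC_{Z^\mu}$ satisfies the second condition in \eqref{eqn:IC} automatically. Away from $\fs(C^\mu)$ it satisfies the first one by Lemma~\ref{lem:model} and induction. Along $\fs(C^\mu)$ it restricts to $\bbD\,\cU^\mu$. This lies in $\pD^{\leq-1}$ by (U2), because $(a_\bn)_*\bk[2\|\bn\|]$ has support of dimension $\|\bn\|<2\|\bn\|$. Hence $\bbD\,\IC_{Z^\mu}\cong\IC_{Z^\mu}$, which completes the induction.

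Self-duality on $\bBun_B$ now follows from Lemma~\ref{lem:model}, since \eqref{eqn:IC} can be checked after smooth pullback. The proof of Theorem~\ref{thm:main} applies as written. It builds the cohomology sheaves from constant sheaves $\bk$ by extensions and external products, so their stalks are free.
\end{proof}

\end{document}
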